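\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newcommand{\C}{\widehat{\mathbb{C}}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Par}{\mathcal{A}}
\newcommand{\Jul}{\mathcal{J}}
\newcommand{\Exc}{\mathcal{S}}
\newcommand{\Tail}{\mathcal{Z}_\infty}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\UU}{\mathcal{U}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\mult}{mult}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Random rational functions and exchange of orbits]{Equilibrium States of Random Rational Functions by Exchange of Orbits}
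\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simmons \cite{Si} showed that a holomorphic random dynamical system on $\C$ with a H\"older potential has a unique equilibrium state, provided that the Perron--Frobenius operator preserves constants, or that the maps stay close to a suitable finite set and the potential satisfies a gap condition. We give a short proof which covers all of these cases at once. It needs only integrability and the inequality $P(\phi)>\E[\sup\phi]$, and it also yields metric exactness. No eigenfunction or conformal measure is constructed. Instead, typical orbits of two equilibrium states exchange their pasts at rare random times, which gains more entropy than it costs energy.

The same lemma on inverse branches gives a short proof of Simmons' convergence theorem for the Perron--Frobenius operator.
\end{abstract}
\maketitle

\section{Overview}

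Let $\theta$ be an ergodic automorphism of a standard Borel probability space $(\Omega,\PP)$. A \emph{holomorphic random dynamical system} over $\theta$ is a measurable family $(T_\omega)_{\omega\in\Omega}$ of nonconstant rational maps. It acts on $\X:=\Omega\times\C$ by $\T(\omega,x):=(\theta\omega,T_\omega x)$. Let $\M$ be the set of $\T$-invariant probability measures with first marginal $\PP$, and let $h(\sigma)$ be the entropy of $\sigma\in\M$ relative to $\theta$. The \emph{pressure} of a measurable family $\phi=(\phi_\omega)_\omega$ of continuous real functions on $\C$ is
\[
P(\phi):=\sup_{\sigma\in\M}\Big(h(\sigma)+\int\phi\,d\sigma\Big),
\]
and an \emph{equilibrium state} is a measure attaining the supremum. By the variational principle \cite{Bo}, $P(\phi)$ equals the relative topological pressure.

For a single map and $\phi=0$, the theory is due to Gromov \cite{Gr}, Lyubich \cite{Ly}, Freire, Lopes and Ma\~n\'e \cite{FLM}, and Ma\~n\'e \cite{Ma}. Jonsson \cite{Jo} extended it to continuous families of maps. For nonzero potentials the basic result is the following one, from \cite{DU}; see also Przytycki \cite{Pr}.

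\begin{theorem}[Denker and Urba\'nski, '91]
A rational map of degree at least two has exactly one equilibrium state for each H\"older potential with $P(\phi)>\sup\phi$.
\end{theorem}

To state its random versions, fix $\alpha>0$. Write $[\phi]_\alpha$ for the H\"older seminorm, $\|\phi\|_\alpha:=\|\phi\|_\infty+[\phi]_\alpha$, and $T_*$ for the norm of the derivative in the spherical metric. The \emph{Perron--Frobenius operator} is
\[
L_\omega[f](p):=\sum_{x\in T_\omega^{-1}(p)}e^{\phi_\omega(x)}f(x).
\]
All sums over preimages count multiplicity. The next statement collects Theorems 1.5, 1.8 and 1.10 of \cite{Si}.

\begin{theorem}[Simmons, '13]\label{simmons}
Suppose that the degrees of the $T_\omega$ are bounded and at least two, and that $\E[\ln\sup T_*]<\infty$. There is a unique equilibrium state in each of the following cases.
\begin{enumerate}[A)]
\item $\E\|\phi\|_\alpha<\infty$, and each $L_\omega[\one]$ is a constant $\lambda_\omega$. In this case $P(\phi)=\E[\ln\lambda]$.
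\item $\sup_\omega\|\phi_\omega\|_\alpha<\infty$, $\sup e^{\phi_\omega}\le\tau\inf L_\omega[\one]$ for a fixed $\tau<1$, and all $T_\omega$ lie in a sufficiently small neighborhood of a given rational map.
\item As in \textup{(B)}, with a generic finite set of maps in place of a single map.
\end{enumerate}
\end{theorem}

The purpose of this paper is to give a simpler proof. It establishes the following stronger statement.

\begin{theorem}\label{main}
Suppose that
\begin{equation}\label{integrable}
\E[\ln\sup T_*]<\infty,\qquad \E\|\phi\|_\infty<\infty,\qquad \E[\ln^+[\phi]_\alpha]<\infty .
\end{equation}
Then
\begin{equation}\label{pressure}
\E[\ln\inf L[\one]]\le P(\phi)\le\E[\ln\sup L[\one]].
\end{equation}
If $P(\phi)>\E[\sup\phi]$, then there is exactly one equilibrium state, and it is metrically exact.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{simmons}]
In case (A), \eqref{pressure} gives $P(\phi)=\E[\ln\lambda]$. Moreover $\lambda_\omega>\sup e^{\phi_\omega}$, because the sum defining $L_\omega[\one]$ always has at least two terms. In cases (B) and (C), \eqref{pressure} gives $P(\phi)\ge\E[\sup\phi]-\ln\tau$, wherever the maps lie.
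\end{proof}

The proof in \cite{Si} goes through topological exactness, equicontinuity and convergence of the normalized iterates of $L$, and the construction of eigenfunctions and conformal measures. The restrictions on the maps in (B) and (C) come from the equicontinuity step. The pluripotential method of Bianchi and Dinh \cite{BD}, which treats a single map, also rests on equicontinuity. Our proof of Theorem \ref{main} uses none of these steps. It has three ingredients:
\begin{itemize}
\item Long random orbits cannot have more free energy per step than $P(\phi)$ (Theorem \ref{finite}). This also gives existence.
\item Typical orbits of any two ergodic measures of positive entropy have, with positive probability, contracting inverse branches on a common disc (Lemma \ref{branches}).
\item At such a time the two orbits can exchange their pasts. Doing so with probability $\delta$ costs $O(\delta)$ in energy. If the orbits can be told apart, it gains about $\delta\ln(1/\delta)$ in entropy (Theorem \ref{exchange}).
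\end{itemize}

\begin{remark}
The central technical result of \cite{Si} is its Theorem 6.3, on convergence of the iterates of $L$. We do not need it, but it has different hypotheses and is of independent interest, so we give a short proof of it too (Theorem \ref{convergence}). The equicontinuity criterion \cite[Theorem 6.9]{Si} is bypassed, and is not reproved.
\end{remark}

\begin{remark}
Several ideas below are borrowed. Weighing the entropy of rare switches against their energy is Landau's argument; see \cite{SS}. Splicing two relatively independent orbits to gain entropy was used for factors of shifts of finite type by Petersen, Quas and Shin \cite{PQS}, and with a potential in \cite{AAY}. These are the closest models for Section \ref{secexchange}. Exchanging parts of two samples is familiar from cluster swapping \cite{Sh}, and Lin and Tian \cite{LT} recently used synchronized returns of two measures to prove a uniqueness theorem on surfaces. The count of inverse branches comes from \cite{FLM,Ly} and is also used in \cite{DU,Si}. The generator in Lemma \ref{entropy} follows Ma\~n\'e \cite{Ma}. Section \ref{secconvergence} is a coupling argument of Doeblin's type, and shares with \cite{Si} the plan of reducing oscillation at recurrent good times.
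\end{remark}

\section{Fundamental definitions}

The spherical metric is $|dz|/(1+|z|^2)$, its distance function is $d$, and spherical area is normalized to have total mass one. Integrating $T_*^2$ shows that $1\le\deg T\le\sup T_*^2$. We write $\osc_Yf:=\sup_Yf-\inf_Yf$, and $\rho_f$ for the modulus of continuity of $f$.

As in \cite{Si}, the index $j$ stands for $\theta^j\omega$. For $j\le n$ we put
\[
T_j^n:=T_{n-1}\circ\dots\circ T_j,\qquad L_j^n:=L_{n-1}\circ\dots\circ L_j,\qquad \phi_j^n:=\sum_{i=j}^{n-1}\phi_i\circ T_j^i .
\]
The fiber measures of $\sigma\in\M$ are denoted $\sigma_\omega$. We call $\sigma$ \emph{metrically exact} if, almost surely, $\sigma_n(T_0^nA)\to1$ for every Borel set $A$ with $\sigma_0(A)>0$.

\begin{definition}
A \emph{random orbit} is a random point $(\omega,x_0)$ of $\X$ such that $\omega$ has law $\PP$, together with the points $x_j:=T_0^j(x_0)$.
\end{definition}

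We write $H(\,\cdot\mid\cdot\,)$ for the expected Shannon entropy of a conditional law. All conditional laws to which this is applied are discrete. Since $\omega$ and $x_j$ determine the later points, the chain rule reads
\begin{equation}\label{chain}
H(x_0\mid\omega,x_n)=\sum_{j=0}^{n-1}H(x_j\mid\omega,x_{j+1}).
\end{equation}
If $(\omega,x_0)$ has law $\sigma\in\M$, let $J_\sigma(\omega,z)$ be the conditional probability that $x_0=z$, given $\omega$ and given $x_1=T_\omega z$. Put
\[
I(\sigma):=H(x_0\mid\omega,x_1)=-\int\ln J_\sigma\,d\sigma,\qquad \chi(\sigma):=\int\ln T_*\,d\sigma .
\]

A \emph{test function} is a measurable function $f$ on $\X$ which is continuous in $x$ and satisfies $\E[\sup_x|f|]<\infty$. We quote four general facts about random dynamical systems; see \cite[\S1.5]{Ar} for the first, \cite{Bo,KL} for the next two, and \cite{BB,KL} for the last.
\begin{enumerate}[(F1)]
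\item Every sequence of probability measures on $\X$ with marginal $\PP$ has a subsequence converging to such a measure on all test functions.
\item If $\Par$ is a countable partition of $\X$ with finite entropy, then
\[
h(\sigma)\ge H_\sigma(\Par\mid\omega,\T^{-1}\Par,\T^{-2}\Par,\dots).
\]
Equality holds if $\omega$ and the forward $\Par$-itinerary determine the point, off a null set (Kolmogorov--Sinai).
\item The ergodic components of $\sigma\in\M$ belong to $\M$, and $h(\sigma)$ is the average of their entropies.
\item If $\E[\ln\sup T_*]<\infty$ and $\sigma$ is ergodic, then $h(\sigma)\le2\max(0,\chi(\sigma))$ (Ruelle's inequality).
\end{enumerate}
Questions of measurability are settled in the Appendix.

\section{Statement of key theorems}

Theorem \ref{main} will be deduced from the next two theorems.

\begin{theorem}\label{finite}
Assume \eqref{integrable}. Suppose that for each $n$ in an infinite set we are given a random orbit, depending on $n$, such that
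\begin{equation}\label{derivative}
\E[\ln(T_0^n)_*(x_0)]\ge-An,
\end{equation}
where $A<\infty$ is fixed. Then there is $\mu\in\M$ with
\[
\limsup_n\frac1n\Big(H(x_0\mid\omega,x_n)+\E[\phi_0^n(x_0)]\Big)\le h(\mu)+\int\phi\,d\mu\le P(\phi).
\]
\end{theorem}

Given $\sigma,\sigma'\in\M$, choose $\omega$ with law $\PP$. Then choose two-sided orbits $x=(x_j)_{j\in\Z}$ and $y=(y_j)_{j\in\Z}$ over $\omega$ according to the natural extensions of $\sigma$ and $\sigma'$, independently given $\omega$. The law of $(\omega,x,y)$ is invariant under the time shift. Let $\ZZ_n$ be the $\sigma$-algebra generated by $(\omega,x_n,y_n)$. These decrease as $n$ grows, and we put $\Tail:=\bigcap_n\ZZ_n$.

\begin{theorem}\label{exchange}
Assume \eqref{integrable}. Let $\sigma$ and $\sigma'$ be ergodic equilibrium states of positive entropy, possibly equal. Then for every $f\in C(\C)$,
\[
\E[f(x_0)\mid\Tail]=\E[f(y_0)\mid\Tail]\quad\text{almost surely.}
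\]
\end{theorem}

The third theorem needs some more vocabulary. The \emph{Julia set} $\Jul_j$ is the set of points near which $(T_j^n)_{n\ge j}$ is not normal. The \emph{exceptional set} $\Exc_j$ is the set of points at which every $T_j^n$ is totally ramified. The system is \emph{nonsingular} if $\Exc_0\cap\Jul_0=\emptyset$ with positive probability.

\begin{definition}
A closed set $X\subseteq\C$ with at least three points has \emph{bounded distortion} if there is $M<\infty$ such that, almost surely, $T_j^{-1}(X)\subseteq X$ and $\osc_X\ln L_j^n[\one]\le M$ for all $j\le n$.
\end{definition}

\begin{theorem}\label{convergence}
Suppose that the system is nonsingular, that $X$ has bounded distortion, that
\begin{equation}\label{weak}
\E[\ln\deg T]<\infty,\qquad \E[\ln^+[\phi]_\alpha]<\infty,
\end{equation}
and that $\E[\ln\inf L[\one]-\sup\phi]>0$. Then almost surely, for all $\kappa>0$ and all moduli of continuity $\gamma_1,\gamma_2$,
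\[
\osc_{(X\setminus B(\Exc_n,\kappa))\cup\Jul_n}\frac{L_0^n[f]}{L_0^n[g]}\longrightarrow0\qquad(n\to\infty),
\]
uniformly over all $f,g\in C(\C)$ such that $g>0$ and such that $f/g$ and $\ln g$ admit the moduli $\gamma_1$ and $\gamma_2$ on $X$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 6.3]{Si}. There $X$ is also required to be connected, and $\deg T$ and $[\phi]_\alpha$ to have a finite moment of some positive order.
\end{remark}

\section{Entropy, and the proof of Theorem \ref{finite}}

In this section we assume \eqref{integrable}.

\begin{lemma}\label{entropy}
Every $\sigma\in\M$ satisfies $I(\sigma)\le h(\sigma)$. If $\sigma$ is ergodic and $h(\sigma)>0$, then $\chi(\sigma)>0$, $I(\sigma)=h(\sigma)$, and almost every $\sigma_\omega$ is atomless.
\end{lemma}

\begin{proof}
By (F2), $h(\sigma)\ge H(\Par\mid\omega,x_1)$ for every finite partition $\Par$. Refining $\Par$ to the partition into points gives the first assertion.

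Let $\sigma$ be ergodic with $h(\sigma)>0$. By (F4), $\chi(\sigma)>0$; in particular $\ln T_*\in L^1(\sigma)$. Fix $\varepsilon\in(0,1)$ with $\chi(\sigma)+\ln(1-\varepsilon)>0$. Put $\Lambda:=\sup T_*$ and $r(\omega,x):=\varepsilon T_*(x)/(24\Lambda^2)$. Then
\begin{equation}\label{expand}
d(x,z)\le r(\omega,x)\quad\Longrightarrow\quad d(Tx,Tz)\ge(1-\varepsilon)T_*(x)\,d(x,z).
\end{equation}
To see this, rotate so that $x=Tx=0$. Then $|T|\le1$ on $\{|z|\le1/(2\Lambda)\}$. For $|z|\le1/(4\Lambda)$, the estimates of Schwarz and Cauchy give $|Tz|\le2\Lambda|z|$ and $|Tz-T'(0)z|\le8\Lambda^2|z|^2$. Hence
\[
d(0,Tz)\ge|Tz|-|Tz|^2\ge(T_*(0)-12\Lambda^2|z|)\,|z|.
\]
In the range of \eqref{expand} we have $d(0,z)\le|z|\le2r$, and \eqref{expand} follows.

For each $k$ fix a partition of $\C$ into $O(4^k)$ cells of diameter at most $2^{-k}$. Let $\Par$ record the integer $k=\lceil-\log_2r(\omega,x)\rceil$ and the cell of the $k$th partition containing $x$. Since $k$ is integrable, $\Par$ has finite entropy. If $(\omega,x)$ is typical and $(\omega,z)$ has the same itinerary, then \eqref{expand} gives
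\[
d(T_0^nx,T_0^nz)\ge(1-\varepsilon)^n(T_0^n)_*(x)\,d(x,z).
\]
The right side is unbounded unless $z=x$. So (F2) yields $h(\sigma)=H(\Par\mid\omega,x_1)\le I(\sigma)$.

Finally, the function $\sigma_\omega(\{x\})$ does not decrease under $\T$, so it is $\sigma$-almost everywhere a constant $a$. If $a>0$, then $\sigma_\omega$ is carried by $1/a$ points, which forces $h(\sigma)=0$.
\end{proof}

For a function $f$ on $\X$ put
\[
\Gamma f(\omega,x):=\ln\Big(\sum_{z\in T_\omega^{-1}(T_\omega x)}e^{f(\omega,z)}\Big)-f(\omega,x).
\]
If $f$ is a test function, so is $\Gamma f$. The inequality $\sum p_i(a_i-\ln p_i)\le\ln\sum e^{a_i}$ for probability vectors shows that every random orbit satisfies
\begin{equation}\label{gibbs}
H(x_0\mid\omega,x_1)\le\E[\Gamma f(\omega,x_0)].
\end{equation}

\begin{proof}[Proof of Theorem \ref{finite}]
Let $\mu^{(n)}$ be the average of the laws of $(\theta^j\omega,x_j)$, $0\le j<n$. By (F1), pass to a subsequence which realizes the upper limit and along which $\mu^{(n)}\to\mu$. Then $\mu\in\M$ and $\frac1n\E[\phi_0^n(x_0)]\to\int\phi\,d\mu$. By Lemma \ref{entropy}, it is enough to show that $\ell:=\lim\frac1nH(x_0\mid\omega,x_n)$ is at most $I(\mu)$.

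By \eqref{chain} and \eqref{gibbs}, $\ell\le\int\Gamma f\,d\mu$ for every test function $f$. This extends to all bounded measurable $f$ by dominated convergence. Indeed, such an $f$ is a limit of uniformly bounded test functions almost everywhere with respect to the probability measure
\[
\int\frac1{\deg T_\omega}\sum_{z\in T_\omega^{-1}(T_\omega x)}\delta_{(\omega,z)}\,d\mu(\omega,x).
\]

By \eqref{derivative}, each test function $\max(\ln T_*,-R)$ has $\mu$-integral at least $-A$. Letting $R\to\infty$, we see that $\mu$ gives no mass to critical points. So $J_\mu$ sums to one over almost every set $T_\omega^{-1}(T_\omega x)$, even when multiplicity is counted. Taking $f=\ln\max(J_\mu,\varepsilon)$, we get
\[
\ell\le\E[\ln(1+\varepsilon\deg T)]+I(\mu).
\]
Now let $\varepsilon\to0$.
\end{proof}

\section{Inverse branches}

In this section we assume only \eqref{weak}, which follows from \eqref{integrable}. Thus $\deg T_{-k}$ and $[\phi_{-k}]_\alpha$ almost surely grow subexponentially in $k$.

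Let $\UU$ be the countable family of Jordan domains in $\C$ bounded by polygons with rational vertices. Any two points outside a given finite set lie in some $U\in\UU$ whose closure misses that set: thicken an arc joining them. Recall that distinct inverse branches of a rational map on a domain have disjoint images.

\begin{definition}\label{regular}
Let $U\in\UU$ and $C\ge1$. A finite or infinite backward orbit $x_0,x_{-1},\dots$ is \emph{$(U,C)$-regular} if $x_0\in U$ and there are holomorphic inverse branches $\xi_k:U\to\C$ of $T_{-k}^0$, with $\xi_k(x_0)=x_{-k}$, such that
\[
\sup_U(\xi_k)_*\le C,\qquad \diam\xi_k(U)\le C/k,\qquad \sum_{k\ge1}\osc_{\xi_k(U)}\phi_{-k}\le C .
\]
\end{definition}

\begin{lemma}\label{branches}
Fix $\eta>0$. Almost surely, all sufficiently large $K$ have the following property. For each $U\in\UU$ whose closure contains no critical value of $T_{-K}^0$, there is $C$ such that if $\nu$ is a measure on the backward orbits (of any fixed length) of a point $p\in U$, and
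\begin{equation}\label{light}
\nu(x_{-k}=z)\le e^{-\eta k}\mult_{T_{-k}^0}(z)\qquad\text{for all $k>K$ and all $z$},
\end{equation}
then the orbits which are not $(U,C)$-regular have $\nu$-measure at most $1/4$.
\end{lemma}

\begin{proof}
Write $D_k:=\deg T_{-k}$, and let $K$ be so large that
\begin{equation}\label{Kchoice}
\sum_{k>K}(2D_k^2+e^{\eta k/2})e^{-\eta k}\le1/4 .
\end{equation}
Choose a Jordan domain $W\supseteq\overline U$ containing no critical value of $T_{-K}^0$. For $k\le K$, call every inverse branch of $T_{-k}^0$ on $W$ \emph{good}. For $k>K$, call such a branch $\xi$ good if $T_{-k}\circ\xi$ is good and $\xi(W)$ has area at most $e^{-\eta k/2}$.

Suppose that a backward orbit of $p$ first leaves the good branches at depth $k$. Then $k>K$, and $x_{-k+1}=\zeta(p)$ for a good branch $\zeta$. There are two possibilities.
\begin{itemize}
\item $\zeta(W)$ contains a critical value of $T_{-k}$. This happens for at most $2D_k$ branches $\zeta$, and leaves at most $2D_k^2$ values of $x_{-k}$, counted with multiplicity.
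\item Otherwise $\zeta$ lifts to a branch through $x_{-k}$, whose image must have area greater than $e^{-\eta k/2}$. There are at most $e^{\eta k/2}$ such branches.
\end{itemize}
By \eqref{light} and \eqref{Kchoice}, the orbits which ever leave the good branches have measure at most $1/4$.

It remains to check that the other orbits are regular. Let $\xi$ be univalent on the unit disc, with image of small area $a$. The image omits a point of the hemisphere opposite $\xi(0)$, so after a rotation $\xi$ omits $\infty$ and $|\xi(0)|\le1$. By Koebe's one-quarter theorem the image contains the disc of radius $|\xi'(0)|/4$ about $\xi(0)$. Hence $\xi_*(0)=O(\sqrt a)$. Apply this on discs in $W$ of a fixed radius, centered at points of $U$. Since there are finitely many branches of each depth, all good branches satisfy $\sup_U\xi_*=O(e^{-\eta k/4})$, and therefore $\diam\xi(U)=O(e^{-\eta k/4})$. The constants depend only on $\omega,\eta,K,U$. As $\sum_k[\phi_{-k}]_\alpha e^{-\alpha\eta k/4}<\infty$, a suitable $C$ exists.
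\end{proof}

\section{Proof of Theorem \ref{exchange}}\label{secexchange}

Put $a:=\E[f(x_0)\mid\Tail]$ and $b:=\E[f(y_0)\mid\Tail]$, and suppose that $a\ne b$ with positive probability. We shall construct random orbits which contradict Theorem \ref{finite}.

We first record how to tell $x$ from $y$. Let
\[
\psi_0(z):=(b-a)\big(2f(z)-a-b\big),
\]
and let $\psi_j$ be its time shifts. These random functions are $\Tail$-measurable and have a common deterministic modulus of continuity $\rho$. Given $\Tail$, the variables $\psi_0(x_0)$ and $\psi_0(y_0)$ have means $-(b-a)^2$ and $(b-a)^2$. Invariant events belong to $\Tail$ modulo null sets, because limits of forward ergodic averages are $\Tail$-measurable. So Birkhoff's theorem gives
\begin{equation}\label{apart}
\frac1N\sum_{k=1}^N\psi_{-k}(x_{-k})\to-\Delta,\qquad \frac1N\sum_{k=1}^N\psi_{-k}(y_{-k})\to\Delta
\end{equation}
almost surely, where $\Delta\ge0$ is invariant and $\Tail$-measurable, and $\E[\Delta]=\E[(b-a)^2]>0$.

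\begin{claim}
There are $U\in\UU$ and an integer $C\ge1$ for which the following event $G$ has probability $\beta>0$:
\begin{quote}
$\Delta>0$, the pasts of $x$ and $y$ are $(U,C)$-regular, and $x_0,y_0$ are at distance more than $1/C$ from $\C\setminus U$.
\end{quote}
\end{claim}

\begin{proof}
Let $\eta:=\frac12\min(h(\sigma),h(\sigma'))$. Condition on a typical value of $(\omega,x_0,y_0)$ with $\Delta>0$. The two pasts are then independent. The conditional probability of the value taken by $x_{-k}$ is
\[
\prod_{j=1}^kJ_\sigma(\theta^{-j}\omega,x_{-j})=e^{-kh(\sigma)+o(k)}
\]
almost surely, by Birkhoff's theorem and Lemma \ref{entropy}. So for large $K$, the law of the past of $x$ satisfies \eqref{light} once it is restricted to a suitable set of measure at least $1/2$. The same holds for $y$.

The fiber measures are atomless, so $x_0$ and $y_0$ are not critical values of $T_{-K}^0$. Choose $U\in\UU$ containing both points, with no critical value in its closure. By Lemma \ref{branches}, if $C$ is large then $G$ has conditional probability at least $1/16$. There are only countably many pairs $(U,C)$, so one of them works on a set of positive probability.
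\end{proof}

Let $H_2(t):=-t\ln t-(1-t)\ln(1-t)$. Put $\delta:=e^{-2C-2}$, so that
\begin{equation}\label{delta}
H_2(\delta)\ge(2C+2)\delta .
\end{equation}
Let $\rho_N:=\frac1N\sum_{k=1}^N\rho(C/k)$, which tends to zero. Let $\varepsilon_N$ be the probability that $\Delta>0$ but the inequalities
\begin{equation}\label{test}
\frac1N\sum_{k=1}^N\psi_{-k}(x_{-k})<-\rho_N,\qquad \frac1N\sum_{k=1}^N\psi_{-k}(y_{-k})>\rho_N
\end{equation}
do not both hold. By \eqref{apart}, $\varepsilon_N\to0$. Fix $N\ge C^2$ such that $\varepsilon_N\le1/2$ and $H_2(\varepsilon_N)\le\beta\delta$.

\medskip\noindent\emph{The exchange.}
Let $n=mN$. Toss $m$ coins, independent of each other and of $(\omega,x,y)$, each showing heads with probability $\delta$. Put $s_i=1$ if the $i$th coin shows heads and $G$ occurs at time $iN$, and $s_i=0$ otherwise. If $s_i=1$, we call $t=iN$ an \emph{exchange time}. At such a time, let $\xi_k^t$ and $\zeta_k^t$ be the branches on $U$ along the pasts of $x$ and $y$.

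We build orbits $x'$ and $y'$ backwards from time $n$ to time $0$. At each step, one of them has $x$ as its \emph{guide} and the other has $y$. From time $n$ down to the largest exchange time (or to $0$ if there is none), $x'$ and $y'$ coincide with their guides, which are $x$ and $y$ respectively. At each exchange time $t$ the two orbits trade guides. Down to the next exchange time, or to $0$, the orbit now guided by $x$ is continued by applying the branches $\xi_k^t$ to its position at time $t$. The other is continued in the same way by the $\zeta_k^t$.

This is well defined. Indeed, $k$ steps below $t$ each orbit is within $C/k$ of its guide. At the next exchange time it is therefore within $C/N\le1/C$ of its guide, and so it lies in $U$.

\begin{claim}[Energy]\label{energy}
The orbits $x'$ and $y'$ satisfy \eqref{derivative} with $A$ independent of $m$, and
\[
\E[\phi_0^n(x_0')+\phi_0^n(y_0')]\ge n\int\phi\,d\sigma+n\int\phi\,d\sigma'-2Cm\beta\delta .
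\]
\end{claim}

\begin{proof}
The orbit $x'$ consists of a piece of $x$ and at most $m$ stretches, each given by an inverse branch with derivative at most $C$. So we may take $A=\ln C+\int|\ln T_*|\,d\sigma$ for $x'$, and similarly for $y'$. On each stretch, the sum of $\phi$ along either orbit differs by at most $C$ from the sum along its guide. The two guides together use every point of $x$ and $y$ exactly once, and the expected number of exchange times is $m\beta\delta$.
\end{proof}

\begin{claim}[Entropy]\label{gain}
We have
\[
H(x_0'\mid\omega,x_n')+H(y_0'\mid\omega,y_n')\ge nh(\sigma)+nh(\sigma')+(2C+1)m\beta\delta .
\]
\end{claim}

\begin{proof}
Write $s=(s_1,\dots,s_m)$. By conditional independence, \eqref{chain} and Lemma \ref{entropy}, $H(x_0,y_0\mid\ZZ_n)=nh(\sigma)+nh(\sigma')$. Also $H(s\mid\omega,x,y)=m\beta H_2(\delta)$. Hence
\begin{equation}\label{input}
H(x_0,y_0,s\mid\ZZ_n)\ge nh(\sigma)+nh(\sigma')+m\beta H_2(\delta).
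\end{equation}

The exchange can be undone if $\omega$ and $s$ are known. Down to the largest exchange time we have $x=x'$ and $y=y'$. Suppose that $x_t$ and $y_t$ have been recovered at an exchange time $t$. An inverse branch on $U$ is determined by any one of its values. So the orbit guided by $x$ below $t$ identifies the branches $\xi_k^t$ on that stretch, and $x_{t-k}=\xi_k^t(x_t)$. The same applies to $y$. Therefore
\begin{equation}\label{output}
\begin{split}
H(x_0,y_0,s\mid\ZZ_n)&\le H(x_0',y_0',s\mid\ZZ_n)\\
&\le H(x_0'\mid\omega,x_n')+H(y_0'\mid\omega,y_n')+H(s\mid\ZZ_n,x_0').
\end{split}
\end{equation}

The sequence $s$ is determined by the guides of $x'$ on the $m$ blocks $[(i-1)N,iN)$. Knowing $\ZZ_n$ and $x_0'$, guess that the guide on the $i$th block is $y$ if $\Delta>0$ and the sum of $\psi_j(x_j')$ over the block is positive. Otherwise guess $x$. If $\Delta=0$, there are no exchanges and the guess is right. If $\Delta>0$, it is right whenever \eqref{test} holds at time $iN$, because $x'_{iN-k}$ is within $C/k$ of its guide for $1\le k\le N$. So each guess is wrong with probability at most $\varepsilon_N$. The guesses and the indicators of their errors determine $s$, whence
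\[
H(s\mid\ZZ_n,x_0')\le mH_2(\varepsilon_N)\le m\beta\delta .
\]
Combine this with \eqref{delta}, \eqref{input} and \eqref{output}.
\end{proof}

Add the inequalities of Claims \ref{energy} and \ref{gain}, divide by $n=mN$, and let $m\to\infty$. Theorem \ref{finite} applies to $x'$ and to $y'$. Since $\sigma$ and $\sigma'$ are equilibrium states, we obtain
\[
2P(\phi)\ge2P(\phi)+\beta\delta/N .
\]
This is absurd, because $P(\phi)=I(\sigma)+\int\phi\,d\sigma$ is finite. \qed

\section{Proof of Theorem \ref{main}}

\noindent\emph{The bounds \eqref{pressure}.}
By Lemma \ref{entropy}, $h(\sigma)=I(\sigma)$ for every ergodic $\sigma$. So \eqref{gibbs} with $f=\phi$ gives $h(\sigma)+\int\phi\,d\sigma\le\E[\ln\sup L[\one]]$, and the upper bound follows from (F3).

For the lower bound, choose $x_n$ according to spherical area, independently of $\omega$. Almost surely it is not a critical value of $T_0^n$. For $j=n-1,\dots,0$, choose $x_j\in T_j^{-1}(x_{j+1})$ with probability $e^{\phi_j(x_j)}/L_j[\one](x_{j+1})$. By \eqref{chain},
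\[
H(x_0\mid\omega,x_n)+\E[\phi_0^n(x_0)]=\sum_{j=0}^{n-1}\E[\ln L_j[\one](x_{j+1})]\ge n\,\E[\ln\inf L[\one]].
\]
By change of variables, the sum of $(T_0^n)_*^{-2}$ over all preimages of $x_n$ has mean one. Hence $\E[(T_0^n)_*(x_0)^{-2}]\le1$, and Jensen's inequality gives \eqref{derivative} with $A=0$. Now apply Theorem \ref{finite}.

\medskip\noindent\emph{Existence.}
From now on $P(\phi)>\E[\sup\phi]$. Choose ergodic measures $\sigma^{(n)}$ with $h(\sigma^{(n)})+\int\phi\,d\sigma^{(n)}\to P(\phi)$. For large $n$ they have positive entropy. By Lemma \ref{entropy}, the random orbit with law $\sigma^{(n)}$ then satisfies \eqref{derivative} with $A=0$, and $H(x_0\mid\omega,x_n)=nh(\sigma^{(n)})$. The measure $\mu$ given by Theorem \ref{finite} is an equilibrium state.

\medskip\noindent\emph{Uniqueness.}
Every equilibrium state has positive entropy, and by (F3) almost all of its ergodic components are equilibrium states. If $\sigma$ and $\sigma'$ are ergodic equilibrium states, condition the identity of Theorem \ref{exchange} on $\omega$. This gives $\int f\,d\sigma_\omega=\int f\,d\sigma'_\omega$ almost surely for each $f\in C(\C)$, so $\sigma=\sigma'$.

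\medskip\noindent\emph{Exactness.}
Take $\sigma=\sigma'=\mu$ in Theorem \ref{exchange}. By reverse martingale convergence and conditional independence, the two sides of the identity are $\lim_n\E[f(x_0)\mid\omega,x_n]$ and $\lim_n\E[f(y_0)\mid\omega,y_n]$. They are equal, and independent given $\omega$, so they depend only on $\omega$. Letting $f$ run through a countable dense set, we conclude that the $\sigma$-algebra $\bigcap_n(T_0^n)^{-1}(\mathrm{Borel})$ is almost surely trivial for $\mu_0$. For any Borel set $A$, the sets $(T_0^n)^{-1}(T_0^nA)$ increase to a member of this $\sigma$-algebra which contains $A$. Their measures are $\mu_n(T_0^nA)$, which therefore tend to $1$ if $\mu_0(A)>0$. \qed

\section{Proof of Theorem \ref{convergence}}\label{secconvergence}

We now assume the hypotheses of Theorem \ref{convergence}. Fix $\eta$ with $0<\eta<\E[\ln\inf L[\one]-\sup\phi]$. This expectation is at most $\E[\ln\deg T]$, so almost surely infinitely many $T_j$, in both directions, have degree at least two. In particular $\#\Exc_j\le2$. By Montel's theorem, $\Jul_j\subseteq X$.

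For $p\in X$, define a probability measure on $(T_j^n)^{-1}(p)\subseteq X$ by
\[
\nu_{j,p}^n(f):=L_j^n[f](p)/L_j^n[\one](p).
\]
For $i\le j\le n$ we have
\begin{equation}\label{markov}
\nu_{i,p}^n=\int\nu_{i,z}^j\,w(z)\,d\nu_{j,p}^n(z),\qquad e^{-M}\le w\le e^M\text{ on }X,
\end{equation}
where $w:=L_i^j[\one]/\nu_{j,p}^n(L_i^j[\one])$.

\begin{definition}
Two points $p,q\in X$ are \emph{$R$-linked at time $n$} if for every $k\ge1$ there is a measure of mass $1/R$ on $\{(z,z'):d(z,z')\le R/k\}$ whose marginals are at most $\nu_{n-k,p}^n$ and $\nu_{n-k,q}^n$.
\end{definition}

This property persists when $R$ is increased.

\begin{lemma}\label{preimages}
Almost surely, for every $p\notin\Exc_0$ the number of distinct points in $(T_{-\ell}^0)^{-1}(p)$ tends to infinity with $\ell$.
\end{lemma}

\begin{proof}
Let $E_j$ be the set of points which have a single preimage under every $T_{j-\ell}^j$. Then $\#E_j\le2$ and $T_{j-1}^{-1}(E_j)\subseteq E_{j-1}$. So $\#E_j\le\#E_{j-1}$, and by stationarity equality holds almost surely. Hence $T_{j-1}^{-1}(E_j)=E_{j-1}$ for all $j$, which implies $E_0\subseteq\Exc_0$. If the number of preimages of $p$ stops growing at depth $\ell$, then these preimages lie in $E_{-\ell}$, and so $p\in E_0$.
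\end{proof}

\begin{lemma}\label{linked}
Almost surely, for every compact $Y\subseteq X\setminus\Exc_0$ there is $R$ such that any two points of $Y$ are $R$-linked at time $0$.
\end{lemma}

\begin{proof}
Regard $\nu_{-n,p}^0$, for $p\in X$, as a law of backward orbits. By \eqref{markov}, it gives the event $x_{-k}=z$ probability at most
\[
e^M\mult_{T_{-k}^0}(z)\prod_{j=1}^k\frac{e^{\sup\phi_{-j}}}{\inf L_{-j}[\one]} .
\]
By Birkhoff's theorem there is a measurable $K=K(\omega)$, independent of $n$ and $p$, for which \eqref{light} and \eqref{Kchoice} hold. Let $V_0$ be the finite set of critical values of $T_{-K}^0$.

Suppose first that $U\in\UU$ has closure disjoint from $V_0$, and let $p,q\in U\cap X$. By Lemma \ref{branches}, at least $3/4$ of the mass of $\nu_{-k,p}^0$ sits at endpoints $\xi(p)$ of regular orbits. For each of the corresponding branches $\xi$,
\[
d(\xi(p),\xi(q))\le C/k,\qquad \nu_{-k,q}^0(\{\xi(q)\})\ge e^{-C-M}\nu_{-k,p}^0(\{\xi(p)\}).
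\]
So all pairs in $U\cap X$ are linked, with a common constant.

Now let $p,q\in Y$ be arbitrary. By recurrence, $\#V_{-\ell}$ is bounded along a subsequence. By Lemma \ref{preimages}, there is $\ell$ such that both $p$ and $q$ have a preimage under $T_{-\ell}^0$ outside $V_{-\ell}$. Choose $U\in\UU$ containing these two preimages, with closure disjoint from $V_{-\ell}$. All pairs in $U\cap X$ are linked at time $-\ell$, with a common constant.

The set $W:=T_{-\ell}^0(U)$ is an open neighborhood of $p$ and $q$. Each $p'\in W\cap X$ has a preimage $z\in U\cap X$. For $k>\ell$, \eqref{markov} gives
\[
\nu_{-k,p'}^0\ge c\,\nu_{-k,z}^{-\ell},\qquad c:=e^{-M}\inf e^{\phi_{-\ell}^0}/\sup L_{-\ell}^0[\one]>0,
\]
and we have $1/(k-\ell)\le(\ell+1)/k$. For $k\le\ell$, the distance condition is vacuous once $R\ge2\ell$. So all pairs in $W\cap X$ are linked at time $0$, with a common constant. Finitely many sets $W\times W$ cover $Y\times Y$.
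\end{proof}

\begin{proof}[Proof of Theorem \ref{convergence}]
Given $\kappa_0>0$ and $R$, put $Y_n:=X\setminus B(\Exc_n,\kappa_0)$. Call the time $n$ \emph{good} if $d(\Exc_n,\Jul_n)>\kappa_0$ and all pairs in $Y_n$ are $R$-linked at time $n$. (The distance to the empty set is infinite.) By nonsingularity and Lemma \ref{linked}, we can fix $\kappa_0$ and $R$ so that $0$ is good with positive probability. Then almost surely there are infinitely many good times $n\ge0$. Fix such an $\omega$.

Let $j$ be good and let $z\in\Exc_j$. The maps $T_j^n$ form a normal family near $\overline B(z,\kappa_0)$. Their multiplicities at $z$ tend to infinity, so all their limit functions are constant. Thus $\diam T_j^n(B(z,\kappa_0))\to0$, while $T_j^n(z)\in\Exc_n$. Also $(T_j^n)^{-1}(\Jul_n)=\Jul_j\subseteq Y_j$. Hence for every $\kappa>0$,
\begin{equation}\label{inside}
(T_j^n)^{-1}\big((X\setminus B(\Exc_n,\kappa))\cup\Jul_n\big)\subseteq Y_j\qquad\text{for all large }n.
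\end{equation}

Fix $f\in C(\C)$, and put $u_n:=L_0^n[f]/L_0^n[\one]$ and $c:=e^{-M}/R$. By \eqref{markov}, for $p\in X$ the value $u_n(p)$ is the mean of $u_j$ under the probability measure $w\nu_{j,p}^n\ge e^{-M}\nu_{j,p}^n$. Let $j\ge0$ be good, let $n$ be good and large, and let $p,q\in Y_n$. By \eqref{inside}, the measures belonging to $p$ and $q$ are carried by $Y_j$. A part of mass $c$ of one can be matched with a part of the other at distance at most $R/(n-j)$. Therefore
\[
\osc_{Y_n}u_n\le(1-c)\osc_{Y_j}u_j+\rho_{u_j}\Big(\frac R{n-j}\Big).
\]
Take upper limits along good times, first in $n$ and then in $j$. Since $|u_n|\le\|f\|_\infty$, it follows that $\osc_{Y_j}u_j\to0$ along good times. By \eqref{markov} and \eqref{inside}, we then have
\begin{equation}\label{onefunction}
\osc_{(X\setminus B(\Exc_n,\kappa))\cup\Jul_n}u_n\to0
\end{equation}
along all times.

It remains to treat general $g$ and to check uniformity. Fix $z_*\in X$. We may multiply $f$ and $g$ by a common positive constant and subtract a multiple of $g$ from $f$, so we may assume that $g(z_*)=1$ and $f(z_*)=0$. By the Arzel\`a--Ascoli theorem, the restrictions of $f$ and $g$ to $X$ then lie in a fixed totally bounded subset of $C(X)$. Moreover $g$ is bounded below on $X$ by a fixed positive constant. Since the $\nu_{0,p}^n$ are probability measures on $X$, the convergence \eqref{onefunction} is uniform on totally bounded sets. The identity
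\[
L_0^n[f](p)/L_0^n[g](p)=\nu_{0,p}^n(f)/\nu_{0,p}^n(g)
\]
completes the proof.
\end{proof}

\section{Appendix: Measurability}

Fix $U$, $C$ and a finite length, and consider the maps, potentials and backward orbits with $x_0\in U$. The branches in Definition \ref{regular} are unique, and the bound $(\xi_k)_*\le C$ makes them a normal family. So regularity is a closed condition on these data, and the branches depend continuously on regular data. An infinite orbit is regular exactly when all of its truncations are. Thus the event $G$ and the orbits $x',y'$ of Section \ref{secexchange} are measurable.

The graphs of $\omega\mapsto\Exc_\omega$ and $\omega\mapsto\Jul_\omega$ are Borel, the second by Marty's criterion. For fixed $R$ and $k$, the linking condition is a closed condition on a pair of probability measures, and these are Borel functions of $(\omega,p,q)$. So the set of $\omega$ for which time $0$ is not good in Section \ref{secconvergence} is the projection of a Borel set. It is therefore measurable for the completion of $\PP$, which suffices for recurrence.

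\end{document}
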